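\documentclass[oneside,12pt]{amsart}
\usepackage[a4paper,scale={.76,.82}]{geometry}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\uX}{\underline X}
\newcommand{\ed}{\stackrel{(d)}{=}}
\DeclareMathOperator{\Leb}{Leb}
\title[Weighted random shifts]{Weighted random shifts and exchangeable increment processes conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the random shift of Chaumont and Uribe Bravo conditions the minimum of a process only after a change of measure, and we compute the error made without it.

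We then control this change of measure for exchangeable increment processes with deterministic parameters. For every such bridge, we find the probability of staying above $-\eps$ up to universal constants. For every such process which ends at $\alpha\geq0$ and is not piecewise linear, we prove that the conditioned law converges as $\eps\to0$. The limit is the Vervaat transform if $\alpha=0$. If $\alpha>0$, it is a shift chosen and weighted by a local time, which we construct.
\end{abstract}
\maketitle

\section{Motivation: A missing weight in the random shift of the Brownian bridge}
\label{secMotivation}

A Brownian bridge $X$ conditioned on $\uX=\inf_{[0,1]}X>-\eps$ converges, as $\eps\to0$, to the normalized excursion \cite{DIM77}. The excursion is also the bridge shifted cyclically to start at its minimum \cite{Ver79}. Chaumont and Uribe Bravo proposed to explain both facts by invariance under cyclic shifts alone. Their main result \cite[Theorem 2]{CUB15} is the following. Choose a time uniformly among those at which the shifted path has its minimum in an interval $I$, given that these times have positive measure. Then the path shifted at that time is asserted to have the law of $X$ given $\uX\in I$. From this they deduce \cite[Corollary 1]{CUB15} that the Vervaat limit holds for every shift invariant bridge which reaches its minimum once and continuously.

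Neither statement holds as it stands. For the Brownian bridge and $I=(-\eps,0]$, the admissible times always have positive measure. The event $E=\{\sup X-\inf X<\eps\}$ has positive probability, which no random shift can alter. But $E\subset\{\uX>-\eps\}$, so that
\[
\p(E\mid \uX>-\eps)=\frac{\p(E)}{1-e^{-2\eps^2}}>\p(E).
\]
The discrepancy can survive the limit. Multiply the bridge by an independent $\sigma$ which is uniform on $\{1,2\}$. Since $\p(\uX>-\eps\mid\sigma)\sim2\eps^2/\sigma^2$, the conditioned law converges to a mixture of scaled excursions with weights $4/5$ and $1/5$. For the Vervaat transform the weights are $1/2$ and $1/2$.

Let us review what is known beyond the Brownian case. Uribe Bravo \cite{UB14} obtained the limit by Markovian methods for bridges of L\'evy processes which have integrable characteristic functions and are regular for both half-lines. The most general statement that we know is due to Angtuncio and Uribe Bravo \cite[Theorem 3]{AUB20}. It concerns exchangeable increment processes with deterministic parameters which end at zero and are regular for both half-lines. Its proof invokes the corollary above, and so has a gap. For a nonzero endpoint, they observe that the candidate limit requires local times, and they leave the definition of these as an open problem.

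In Section \ref{secCEI} we give the exact form of the shift theorem, in which paths are weighted by an occupation time. This step is elementary. Our main work is to control the weight as $\eps\to0$, for exchangeable increment processes with deterministic parameters, without a Markov property or transition densities.
\begin{itemize}
\item Theorem \ref{thmEstimate} determines $\p(\uX\geq-\eps)$ up to universal constants, for every bridge and every $\eps$.
\item Theorem \ref{thmVervaat} shows that the weight disappears in the limit when $X_1=0$. This closes the gap in \cite{AUB20} and removes the regularity hypothesis.
\item Theorem \ref{thmPositive} proves that the limit exists, and describes it, when $X_1>0$. Only a local time at level zero is needed. We do not construct the bicontinuous family mentioned in \cite{AUB20}.
\end{itemize}

\section{Conditioning a process with cyclically exchangeable increments by a weighted shift}
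\label{secCEI}

A c\`adl\`ag path $f$ on $[0,1]$ with $f(0)=0$ is extended by $f(t+1)=f(t)+f(1)$. Its shifts are $\theta_uf=f(u+\cdot)-f(u)$, so that $\theta_u\theta_v=\theta_{u+v}$ and $\theta_1f=f$.

\begin{definition}
A process $X$ has \textbf{cyclically exchangeable increments (CEI)} if $\theta_uX\ed X$ for all $u$.
\end{definition}

Let $B$ be a Borel set of paths with $\p(B)>0$, such as $\{\uX\in I\}$. Let $U$ be uniform on $[0,1]$ and independent of $X$, and set
\[
A_t=\int_0^t\ind{B}(\theta_sX)\,ds,\qquad A=A_1,\qquad \nu=\inf\{t:A_t=UA\}.
\]

\begin{theorem}
\label{thmShift}
Let $X$ be CEI. Define $\p^*=(A/\p(B))\cdot\p$ and $\p'=\p(\cdot\mid A>0)$.
\begin{enumerate}
\item Under $\p^*$, the time $\nu$ is uniform and independent of $\theta_\nu X$, whose law is $\p(\cdot\mid B)$. Conversely, an independent uniform shift turns $\p(\cdot\mid B)$ into $\p^*$.
\item For every random time $T$,
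\[
d_{TV}\bigl(\p'(\theta_TX\in\cdot),\,\p(\cdot\mid B)\bigr)\geq\tfrac12\,\E'\bigl|A/\E'A-1\bigr|,
\]
with equality for $T=\nu$.
\end{enumerate}
In particular, some random shift turns $\p'$ into $\p(\cdot\mid B)$ if and only if $A$ is almost surely constant on $\{A>0\}$.
\end{theorem}

\begin{remark}
This is Palm theory on the circle, where the distinction between $\p^*$ and $\p'$ is classical \cite[Chapter 8]{Tho00}. The computations in \cite{CUB15} are in effect made under $\p^*$.
\end{remark}

\begin{proof}
If $\Psi\geq0$ is shift invariant, then $\E[\Psi\ind B]=\E[\Psi A]$. Since $A$ is invariant, $\E A=\p(B)$ and $A>0$ almost surely on $B$. Given $X$, the density of $\nu$ is $\ind B(\theta_sX)/A$. Hence, for nonnegative $f,g,F$,
\[
\E\bigl[g(A)f(\nu)F(\theta_\nu X);A>0\bigr]=\int_0^1f(s)\,ds\ \E\Bigl[\frac{g(A)}{A}F;B\Bigr].
\]
The choice $g(a)=a$ gives the direct part of (1). The converse follows by taking $\Psi=\int_0^1F\circ\theta_u\,du$.

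The choice $g=1$ shows that the law of $\theta_\nu X$ under $\p'$ has density $\ind B/(A\,\p(A>0))$. Its distance to $\p(\cdot\mid B)$ is
\[
\tfrac12\,\E\Bigl[A\,\Bigl|\frac1{A\,\p(A>0)}-\frac1{\p(B)}\Bigr|;A>0\Bigr]=\tfrac12\,\E'\bigl|A/\E'A-1\bigr|.
\]
This is also the distance between the laws of $A$ under $\p'$ and under $\p(\cdot\mid B)$. No shift changes $A$, so the lower bound follows.
\end{proof}

From now on we write
\[
R_t=X_t-\inf_{[t,t+1]}X,\qquad A(\eps)=\Leb\{t\in[0,1]:R_t\leq\eps\},\qquad p_\eps=\p(\uX\geq-\eps).
\]
Then $p_\eps=\E A(\eps)$, and Theorem \ref{thmShift} gives
\begin{equation}
\label{eqPalm}
\E[F\mid\uX\geq-\eps]=\frac1{p_\eps}\,\E\int_0^1F(\theta_tX)\ind{R_t\leq\eps}\,dt.
\end{equation}
The limit theorems below also hold with a strict inequality, because $\{\uX>-\eps\}$ is the increasing union of the events $\{\uX\geq-\eps'\}$, $\eps'<\eps$.

\section{Exchangeable increment bridges and their Vervaat limit}
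\label{secBridge}

\begin{definition}
An \textbf{extremal exchangeable increment (EI)} process is one of the form
\[
X_t=\alpha t+\sigma b_t+\sum_i\beta_i\,[\ind{U_i\leq t}-t],\qquad t\in[0,1],
\]
where $\alpha$, $\sigma\geq0$ and the $\beta_i$ are constants with $\sum\beta_i^2<\infty$, $b$ is a Brownian bridge, the $U_i$ are uniform, and $b,U_1,U_2,\dots$ are independent. It is \textbf{NPL} (not piecewise linear) if $\sigma>0$ or infinitely many $\beta_i$ are nonzero. It is \textbf{upward regular} if $\inf\{t:X_t>0\}=0$ almost surely, and \textbf{downward regular} if $-X$ is upward regular.
\end{definition}

Every EI process is a mixture of extremal ones \cite{Kal73}. An extremal process is CEI and has the same law as $(\alpha-X_{(1-t)-})$. If it has infinite variation, it is regular in both directions \cite[Theorem 1]{AUB20}.

Our estimate uses the analogue of Pruitt's function \cite{Pru81},
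\[
h(\eps)=\frac{\sigma^2}{\eps^2}+\sum_i\Bigl(\frac{\beta_i^2}{\eps^2}\wedge1\Bigr)+\frac1\eps\Bigl|\sum_{|\beta_i|>\eps}\beta_i\Bigr|.
\]

\begin{theorem}
\label{thmEstimate}
There are universal constants $0<c<C<\infty$ such that, for every extremal EI process with $\alpha=0$ and every $\eps>0$,
\[
\frac{c}{1+h(\eps)}\leq\p(\uX\geq-\eps)\leq\E\bigl[A(\eps)^2\bigr]^{1/2}\leq\frac{C}{1+h(\eps)}.
\]
\end{theorem}

Thus, when the parameters are random, conditioning reweights them by a factor of order $1/(1+h(\eps))$. This explains the second example of Section \ref{secMotivation}, and it is why the limit theorems are stated for extremal processes.

\begin{theorem}
\label{thmVervaat}
Let $X$ be extremal and NPL with $\alpha=0$. Let $\rho$ be the unique time in $[0,1]$ with $X_\rho\wedge X_{\rho-}=\uX$, and let $V=X_{\rho+\cdot}-\uX$. Then $A(\eps)/p_\eps\to1$ weakly in $L^2$ as $\eps\to0$, and the law of $X$ given $\uX\geq-\eps$ converges to the law of $V$. The convergence is weak in the $J_1$ topology if $X$ is regular in both directions. Otherwise it holds for finite-dimensional distributions on $(0,1)$.
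\end{theorem}

In the second case we shall see that $X$ jumps at $\rho$. Then $V_0>0$ or $V_{1-}>0$, so $J_1$ convergence is impossible.

Both proofs use an identity of Feller \cite[XII.8, Lemma 3]{Fel71}; see \cite{Ber93} or \cite[Lemma 2.1]{PT20} for the following form. Let $(S_j,0\leq j\leq n)$ start at $0$ and have exchangeable increments, and let $r$ be the last index at which it is minimal. Let $S^\uparrow$ be the chain obtained by summing, in order, the increments $S_j-S_{j-1}$ for which $S_j>0$. Let $S^\downarrow$ be obtained from the remaining increments. Then
\begin{equation}
\label{eqFeller}
\bigl((S_{r+k}-S_r)_{k\leq n-r},\,(S_{r-k}-S_r)_{k\leq r}\bigr)\ed(S^\uparrow,-S^\downarrow).
\end{equation}
We always take $S_j=X_{j/m}$, and let $m\to\infty$ along the factorials.

\begin{proof}[Proof of Theorem \ref{thmEstimate}]
The middle inequality is Cauchy--Schwarz. By scaling we may take $\eps=1$. Call $i$ \emph{large} if $|\beta_i|>2$ and \emph{small} otherwise. Let $n$ be the number of large indices, and put
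\[
v=\sigma^2+\sum_{\text{small}}\beta_i^2,\qquad d=-\sum_{\text{large}}\beta_i,\qquad H=\max(n,v,|d|).
\]
From the definitions, $H/4\leq h(1)\leq4H$, and $h(1)\leq2L^2h(L)$ for $L\geq1$. Write
\[
X_s=X'_s+d\,s+\sum_{\text{large}}\beta_i\ind{U_i\leq s}.
\]
Then $X'_s/(1-s)$ is a martingale with variance $vs/(1-s)$.

\emph{Lower bound.} Lengthening $S$ only appends terms to $S^\uparrow$ and $S^\downarrow$. By \eqref{eqFeller}, the expected number of $j\leq k$ with $S_j\leq\min_{i\leq k}S_i+1$ is therefore nondecreasing in $k$. For $k=m$ it equals $(m+1)\p(\min S\geq-1)$, by cyclic invariance. Comparing with $k=\lfloor tm\rfloor$ and letting $m\to\infty$ gives
\[
p_1\geq t\,\p\bigl(\sup\nolimits_{[0,t]}|X|\leq1/2\bigr).
\]
Take $t=1/(66(1+H))$, so that $t|d|\leq1/4$. By Doob's inequality, the last probability is at least $1-tn-32tv\geq1/2$.

\emph{Upper bound.} We will find universal $K,L\geq2$ such that, if $H\geq2K$,
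\begin{equation}
\label{eqRecursion}
\E\bigl[A(1)^{j+1}\bigr]\leq CH^{-1}\E\bigl[A(L)^j\bigr]+CH^{-2},\qquad j=0,1.
\end{equation}
The upper bound is trivial when $H<2K$. So the case $j=0$ and scaling give $\E A(\eps)\leq C/(1+h(\eps))$ for all $\eps$. We use this with $\eps=L$ in the case $j=1$ to conclude.

Let $A'=\Leb\{s\in[1/2,1]:X_s\leq1\}$ and $B=\{\uX\geq-1\}$. The probability $\p(R_0\leq1,R_s\leq1)$ is unchanged by $s\mapsto1-s$, and $R_s\leq1$ implies $X_s\leq1$. Hence
\[
\E\bigl[A(1)^{j+1}\bigr]\leq2\,\E\bigl[(A')^j;B\bigr],\qquad j=0,1.
\]
By time reversal, replacing $X$ with $-X$ does not change the law of any $A(\eps)$.

\emph{Case 1: $H=n$.} We may assume that $\mathcal I=\{i:\beta_i>2\}$ has at least $n/2$ elements. Let $\Omega_0$ be the event that $U_i\in[1/4,1/2]$ for at least $n/16$ indices $i\in\mathcal I$. A binomial estimate gives $\p(\Omega_0^c)\leq Cn^{-2}$. For $i\in\mathcal I$ let
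\[
G_i=\Bigl\{X_{U_i-}\leq\uX+1,\ \inf_{[U_i,U_i+1/4)}X>X_{U_i-}+1\Bigr\}.
\]
If $G_i$ and $G_k$ occur with $i\neq k$, then $U_i$ and $U_k$ are at circular distance at least $1/4$. So at most four of these events occur.

The process $X^i_s=X_s+\beta_i\ind{s<U_i}$, $0\leq s<1$, has the law of $X_{U_i+\cdot}-X_{U_i-}$. On $B\cap\{U_i\in[1/4,1/2]\}$ we have $X^i\geq-1$, $\inf_{[0,1/4)}X^i>1$, and $X^i=X$ on $[1/2,1)$. In particular, $X^i$ spends time at least $A'$ within $2$ of its infimum. Summing over $i$,
\[
\frac n{16}\,\E\bigl[(A')^j;B\cap\Omega_0\bigr]\leq\sum_{i\in\mathcal I}\E\bigl[A(2)^j;G_i\bigr]\leq4\,\E\bigl[A(2)^j\bigr].
\]
This proves \eqref{eqRecursion}.

\emph{Case 2: $H=\max(v,|d|)$.} We may assume that $d\geq0$. Let $t=K/H\leq1/2$. We remove a fraction $t$ of the increments from the whole path and insert it at the beginning. Let the $\chi_i$ be Bernoulli$(t)$ variables and $\tilde b$ a Brownian motion, independent of each other and of $b$ and the $U_i$. For $s\in[0,1]$ define
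\begin{gather*}
Z_s=\sigma\bigl(tb_s+\sqrt{t(1-t)}\,\tilde b_s\bigr)+\sum_i\beta_i\,[\chi_i\ind{U_i\leq s}-ts],\\
Y_{ts}=Z_s,\qquad Y_{t+(1-t)s}=X_s+Z_1-Z_s.
\end{gather*}
Then $Y\ed X$. For the Gaussian part this is a comparison of covariances. For the jumps, we have replaced $U_i$ with the uniform variable equal to $tU_i$ if $\chi_i=1$ and to $t+(1-t)U_i$ otherwise.

With probability $(1-t)^n\geq4^{-K}$, we have $\chi_i=0$ for all large $i$. In that case
\[
Z_s=td\,s+tX'_s+M_s,\qquad M_s=\sigma\sqrt{t(1-t)}\,\tilde b_s+\sum_{\text{small}}\beta_i(\chi_i-t)\ind{U_i\leq s}.
\]
Given $b$ and the $U_i$, the process $M$ is a martingale with variance $t(1-t)v_s$, where $v_s=\sigma^2s+\sum_{\text{small}}\beta_i^2\ind{U_i\leq s}$. Also, $M_1$ is independent of $b$ and the $U_i$.

Fix a universal $K\geq16$ so large that $\p(td+M_1\geq5)\geq1/4$. If $d=H$, this is possible by Chebyshev's inequality, since $td=K$ and $\E M_1^2\leq K$. If $v=H$, it follows from the Berry--Esseen theorem, since $\E M_1^2\geq K/2$ and the non-Gaussian summands are bounded by $2$. Put $s_0=1/(32K)$ and
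\[
\Omega_0=\{t\sup|X'|\leq1,\ v_{s_0}\leq2s_0H\}.
\]
The fourth moments of $X'_{1/2}$ and $v_{s_0}-s_0v$ are at most $CH^2$. By Doob's inequality and time reversal, so is that of $\sup|X'|$. Hence $\p(\Omega_0^c)\leq CH^{-2}$. On $\Omega_0$, Doob's inequality shows that each of the events $\{\sup_{[0,s_0]}|M|>1\}$ and $\{\sup_{[0,1]}|M|>K\}$ has conditional probability at most $1/16$. So on $\Omega_0$, with conditional probability at least $4^{-K}/8$,
\[
Z_1\geq5,\qquad\sup\nolimits_{[0,s_0]}Z\leq3,\qquad\sup\nolimits_{[0,1]}|Z|\leq2K+1.
\]

Suppose that $B$ occurs as well. Then $Y\geq-(4K+3)$ everywhere, and $Y_r\geq1$ for $t\leq r\leq s_0$. With $\gamma=(4K+4)/s_0$, it follows that $Y_r+\gamma r\geq1$ for all $r\geq t$. Moreover, $Y$ spends time at least $A'/2$ below $4K+3$, hence within $L=8K+6$ of its infimum. Let $J^\gamma_u=\inf_{r\geq u}(X_r+\gamma r)$, and note that $J^\gamma_0\leq0$. Since $Y\ed X$, we have shown that
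\[
\frac{4^{-K}}{16}\,\E\bigl[(A')^j;B\cap\Omega_0\bigr]\leq\E\bigl[A(L)^j(J^\gamma_t-J^\gamma_0)\bigr].
\]
We finish with the usual argument for the ballot theorem. As a function of $t$, the right-hand side is nondecreasing, and it is additive by the CEI property. Since $J^\gamma_1-J^\gamma_0=\gamma$, it equals $\gamma t\,\E[A(L)^j]$. This proves \eqref{eqRecursion}.
\end{proof}

The proof of Theorem \ref{thmVervaat} needs two preliminaries. The first collects standard facts (cf. \cite{Kni96,Kal05,AUB20}). Let $(\F_t)$ be the usual augmentation of the filtration generated by $b$ and the processes $\ind{U_i\leq t}$. Given $\F_u$, the process after time $u$ is an extremal EI process on $[u,1]$.

\begin{proposition}
\label{propBasic}
Let $X$ be extremal and NPL.
\begin{enumerate}
\item[(a)] $\F_{0+}$ is trivial.
\item[(b)] If $T\leq1-\delta$ is a stopping time, then $(X_{T+s}-X_T)_{s\leq\delta}\ed(X_s)_{s\leq\delta}$.
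\item[(c)] Let $I,I'\subset[0,1]$ be nonoverlapping intervals of positive length. Given the increments of $X$ outside $I\cup I'$, the increment over $I$ has no atoms.
\item[(d)] If $a<z<a'<z'<a+1$, then $\inf_{[a,z]}X\neq\inf_{[a',z']}X$ almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $\min_{i\leq k}U_i>0$, an $\F_{0+}$-measurable variable is almost surely a function of $(b_r)_{r\leq s}$ and $(U_i)_{i>k}$, for every $s>0$ and $k$. Letting $k\to\infty$, we see by independence that it is measurable for the germ of $b$, which is trivial.

(b) If $T$ takes finitely many values, then given $\F_T$ the increments on $[T,T+\delta]$ and on $[1-\delta,1]$ have the same law. In general, approximate $T$ from above.

(c) Condition on the increments of $b$ outside $I\cup I'$ and on the $U_i$ which lie there. The increment over $I$ is then a convergent series of independent variables. Either one term is a nondegenerate Gaussian, or infinitely many terms take two values, one of them with probability $|I|/(|I|+|I'|)$. In the latter case we apply L\'evy's theorem: the sum has no atoms if the product of the largest atoms of the terms is zero.

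(d) Shift by $a$ and apply (c) to $[z,a']$ and $[z',a+1]$.
\end{proof}

By (c), $\p(X_t=0)=0$ for $0<t<1$. With (a), this shows that $X$ is regular in at least one direction. By (d), the infimum over a rational interval $[a,z]\subset[0,1]$ is attained, as a value or a left limit, at a unique time $\rho^{a,z}$. (For $\alpha=0$ and $[a,z]=[0,1]$, the time is unique modulo $1$. It is then uniform by the CEI property, so it lies in $(0,1)$.) Put $\rho=\rho^{0,1}$, and define
\begin{align*}
W^{a,z}_r&=X_{\rho^{a,z}+r}-\inf\nolimits_{[a,z]}X,&&0\leq r<z-\rho^{a,z},\\
\hat W^{a,z}_r&=X_{(\rho^{a,z}-r)-}-\inf\nolimits_{[a,z]}X,&&0\leq r<\rho^{a,z}-a.
\end{align*}

Let $\mathcal W$ be the set of c\`adl\`ag paths $w$ with lifetime $\zeta>0$ such that $w_0=0$ and $\inf_{[\delta,\zeta)}w>0$ for all $\delta>0$. A \textbf{germ functional} is a Borel function on $\mathcal W$ which takes the same value on any two paths that agree near time $0$.

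The second preliminary is a zero-one law at the minimum. For L\'evy processes it goes back to \cite{Mil77}, and the assertions about $W_0$ are \cite[Theorem 2]{AUB20}. Our proof adapts the construction given for L\'evy processes in \cite{Ber93}.

\begin{proposition}
\label{propGerm}
Let $X$ be extremal and NPL. If $X$ is upward regular, then $W^{a,z}\in\mathcal W$ almost surely, and for each germ functional $\Phi$, the variable $\Phi(W^{a,z})$ is almost surely a constant which does not depend on $a,z$. If $X$ is not upward regular, then almost surely $W^{a,z}$ is empty or bounded away from zero. The same holds for $\hat W^{a,z}$ with downward regularity.
\end{proposition}

\begin{proof}
The last assertion follows by time reversal. By the CEI property we may take $a=0$. Consider the elementary integrals
\[
Y^m_t=\int_{(0,t]}\ind{\{X_{\lceil ms\rceil/m}>0\}}\,dX_s.
\]
They have predictable integrands when written in terms of the reversed process $\check X_s=\alpha-X_{(1-s)-}$. This process is the sum of $\int_0^s(\alpha-\check X_r)(1-r)^{-1}dr$, which has integrable variation on $[0,1]$, and of a square integrable martingale with absolutely continuous angle bracket. Almost surely, the integrands converge for almost every $s$, because $\p(X_s=0)=0$. By dominated convergence, $Y^m$ converges uniformly in probability to a c\`adl\`ag process $Y$. It is adapted to $(\F_t)$, and $Y_0=0$.

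We have $Y\geq X$. Indeed, $S_j-Y^m_{j/m}$ is the sum of the increments of $S$ over the maximal runs of indices $i\leq j$ with $S_i\leq0$, and each run has a nonpositive sum.

Let $\Gamma_t=\int_0^t\ind{X_s>0}\,ds$, let $\Gamma^{-1}$ be its right-continuous inverse, and let $\tilde W=Y\circ\Gamma^{-1}$. Apply \eqref{eqFeller} with $n=mz$ and let $m\to\infty$. The discrete minimum and its rescaled location converge, by uniqueness. We obtain, jointly for bounded continuous functions $f$,
\[
\int f(r,W^{0,z}_r)\,dr\ed\int_0^z\ind{X_s>0}f(\Gamma_s,Y_s)\,ds=\int_0^{\Gamma_z}f(r,\tilde W_r)\,dr.
\]
Countably many such integrals determine a c\`adl\`ag path. Hence $W^{0,z}\ed(\tilde W_r,r<\Gamma_z)$.

If $X$ is upward regular, then $\Gamma_z>0$ for all $z>0$ and $\tilde W_0=0$. By uniqueness of the minimum, the paths belong to $\mathcal W$. The variable $\Phi(\tilde W_r,r<\Gamma_z)$ does not depend on $z$ and is $\F_z$-measurable for each $z$. It is constant by Proposition \ref{propBasic}(a).

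Otherwise, let $T=\inf\{t:X_t>0\}$. On $\{T<1\}$, parts (a) and (b) show that $X\leq X_T$ on a right neighborhood of $T$. This forces $X_T>0$, so $\tilde W_0=Y_T>0$. Uniqueness of the minimum completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmVervaat}]
By Theorem \ref{thmEstimate}, the variables $A(\eps)/p_\eps$ are bounded in $L^2$. Let $Z$ be a weak limit along some $\eps_k\to0$. By Mazur's lemma and passage to a subsequence, there are convex combinations $\phi_n$ of the functions $\ind{[0,\eps_k]}/p_{\eps_k}$, $k\geq n$, such that
\[
\int_0^1\phi_n(R_t)\,dt=\int\phi_n(W^{0,1}_r)\,dr+\int\phi_n(\hat W^{0,1}_r)\,dr\longrightarrow Z\quad\text{almost surely}.
\]
By working with the pair of occupation times before and after $\rho$, we can arrange that both terms converge. The supports of the $\phi_n$ shrink to $\{0\}$, so
\begin{equation}
\label{eqGerm}
\Phi(w)=\limsup_n\int\phi_n(w_r)\,dr
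\end{equation}
is a germ functional. The same expression vanishes on paths bounded away from zero. By Proposition \ref{propGerm}, $Z$ is constant. Its mean is $1$, which proves the first assertion.

As $\eps\to0$, we have $t\to\rho$ and $X_t\to\uX$ uniformly on $\{t\in[0,1]:R_t\leq\eps\}$. If $X$ is regular in both directions, it is continuous at $\rho$ by Proposition \ref{propGerm}, and we let $F$ be bounded and $J_1$-continuous. The map $t\mapsto\theta_tX$ is $J_1$-continuous wherever $X$ is continuous: as in \cite{CUB15}, use a time change which is a translation away from the endpoints.

Otherwise $\rho$ is one of the $U_i$, and we let $F$ be a bounded continuous function of the values at fixed times $s_1,\dots,s_r\in(0,1)$. The differences of distinct $U_i$ have no atoms, so $X$ is almost surely continuous at each $\rho+s_k$.

In both cases, $\Delta_\eps=\sup\{|F(\theta_tX)-F(V)|:R_t\leq\eps\}\to0$ almost surely. By \eqref{eqPalm},
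\[
\Bigl|\E[F\mid\uX\geq-\eps]-\E\bigl[F(V)A(\eps)/p_\eps\bigr]\Bigr|\leq\|\Delta_\eps\|_2\,\|A(\eps)/p_\eps\|_2\to0.
\]
The second expectation tends to $\E F(V)$ by the first assertion.
\end{proof}

\section{Conditioning an exchangeable increment process with a positive endpoint}
\label{secPositive}

When $\alpha>0$ there can be many times at which the shifted path is nonnegative, and we need a measure on them. For the Brownian bridge, such a measure is given by the future infimum (cf. \cite{BCP03}). In general, we obtain it as a limit of occupation times. Write $\theta_{t-}X=X_{t+\cdot}-X_{t-}$.

\begin{theorem}
\label{thmPositive}
Let $X$ be extremal and NPL with $\alpha>0$. There is a random measure $\ell$ on $[0,1]$, with $\E\ell[0,1]=1$, such that for every continuous $f$,
\[
\frac1{p_\eps}\int_0^1f(t)\ind{R_t\leq\eps}\,dt\longrightarrow\int f\,d\ell\qquad\text{weakly in $L^2$ as $\eps\to0$.}
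\]
The law of $X$ given $\uX\geq-\eps$ converges to the law $\mathbb Q$ defined by
\[
\mathbb Q(F)=\E\int F(\theta_{t-}X)\,\ell(dt).
\]
More precisely, exactly one of the following holds.
\begin{enumerate}
\item $X$ is not downward regular. Then $p_0>0$, $\ell(dt)=\ind{R_t=0}\,dt/p_0$, and the laws converge in total variation.
\item $X$ is regular in both directions. Then $\ell$ is almost surely nonzero and without atoms, and the laws converge weakly in the $J_1$ topology.
\item $X$ is not upward regular. Then $\mathcal Z=\{t\in(0,1):X_{t-}<\inf_{s\geq t}X_s\}$ is finite and nonempty, $\ell=\sum_{t\in\mathcal Z}\delta_t/\E\#\mathcal Z$, and the finite-dimensional distributions on $(0,1)$ converge.
\end{enumerate}
\end{theorem}

In words, we weight $\p$ by $\ell[0,1]$, choose a time proportionally to $\ell$, and shift there. This extends Theorem \ref{thmShift}(1) to the event $\{\uX\geq0\}$, which has probability zero in cases (2) and (3). Case (2) contains all processes of infinite variation.

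Until the proof of the theorem, we assume in addition that $X$ is downward regular. Then $\uX<0$ and $0<\rho<1$. Let
\[
J_t=\inf_{[t,1]}X,\qquad D_t=X_t-J_t.
\]
A \textbf{flat interval} is a maximal open interval on which $J$ is constant. If $D_t>0$, then $J$ is constant just after $t$. Since $\p(D_t=0)=0$ for $t<1$, the flat intervals have total length $1$. If a rational $t$ lies in the flat interval $(g,d)$, then $d=\rho^{t,1}$, and $D$ read backwards from $d$ to $t$ is $\hat W^{t,1}$.

One flat interval is $I_0=(0,\rho)$. Let $N\leq\infty$ be the number of the others, and list them as $I_1,I_2,\dots$ in the order in which an independent sequence of uniform variables discovers them. Write $I_k=(g_k,d_k)$, and set $I_k=\emptyset$ for $k>N$. Let $o_k$ be the occupation measure of $D$ on $I_k$, and let $\mathscr G=\sigma(o_k,k\geq1)$.

We first show that the flat intervals come in uniformly random order. The description of such orders by uniform labels, and the local time $\Lambda$ derived from it below, are familiar from exchangeable interval partitions \cite{Gne97,Kal05}.

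\begin{proposition}
\label{propOrder}
On an extension of the probability space there are independent uniform variables $\eta_k$, independent of $\mathscr G$, such that for $1\leq k,l\leq N$, the interval $I_k$ lies to the left of $I_l$ if and only if $\eta_k<\eta_l$. Almost surely, $N=\infty$ if $X$ is upward regular and $N<\infty$ otherwise.
\end{proposition}

\begin{proof}
Let $j_0<\dots<j_r=m$ be the indices $j$ such that $S_i>S_j$ for all $j<i\leq m$. They cut the increments after $j_0$ into blocks $(j_{l-1},j_l]$. Each block has a positive sum, and its nonempty partial sums are at least that sum. So permuting the blocks gives a walk with the same $j_0$ whose blocks are the permuted ones. This operation is a bijection which only rearranges increments, so it preserves the law of $S$.

Attach to a block the interval $(j_{l-1}/m,j_l/m]$ and the measure $m^{-1}\sum_i\delta_{S_i-S_{j_l}}$, where $i$ runs over the block. List the blocks in their order of discovery by the same uniform sequence as before. The probability of a given order of discovery depends on the lengths of the blocks and not on their positions. Hence, given the list, their order from left to right is uniform.

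Let $m\to\infty$. Then $j_0/m\to\rho$. For $s\in I_k$ with $k\geq1$, uniqueness of minima shows that the right end of the block covering $s$ tends to $d_k$, and that the value of $S$ there tends to $J_s$. So two such points eventually share a block exactly when they share a flat interval. It follows that the $k$th listed interval tends to $I_k$ if $k\leq N$, and that its length tends to $0$ if $k>N$. In both cases its measure tends weakly to $o_k$. Test against bounded continuous functions of finitely many of these measures which vanish when the $n$th one is zero. We find that, given $\mathscr G$ and on $\{N\geq n\}$, the order of $I_1,\dots,I_n$ is uniform. This is the law of the order induced by independent uniform labels, and the transfer theorem provides the $\eta_k$.

If $X$ is upward regular, then $J_{\rho+}=\uX<J_t$ for $t>\rho$, by Proposition \ref{propGerm}. So no flat interval starts at $\rho$, and $N=\infty$. Otherwise $\rho$ is one of the $U_i$. Downward regularity and Proposition \ref{propBasic}(b) give $D_{U_i}>0$ for every $i$, so a flat interval starts at $\rho$. Its label is the smallest, which is impossible if $N=\infty$.
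\end{proof}

When $N=\infty$, the function
\[
\tau_x=\rho+\sum_{k\geq1}|I_k|\ind{\eta_k\leq x},\qquad x\in[0,1],
\]
is strictly increasing and $\tau_{0+}=\rho$. Its inverse $\Lambda_t=\inf\{x:\tau_x\geq t\}$ is therefore continuous, zero on $[0,\rho]$ and positive on $(\rho,1]$.

Next we construct the local time of $D$ at zero. Put
\[
q_\eps=\E\Leb\{t\in[0,1]:D_t\leq\eps\},\qquad\lambda_\eps(dt)=q_\eps^{-1}\ind{D_t\leq\eps}\,dt\quad\text{on }[0,1].
\]
We regard $\bigl((\lambda_\eps[0,t])_{t\leq2},(\lambda_\eps(I_k))_{k\geq0}\bigr)$ as an element of the Hilbert space $\mathcal H=L^2\bigl(\Omega;L^2[0,2]\oplus L^2(\mathbb N)\bigr)$. The values $t>1$ serve to record the total mass.

\begin{proposition}
\label{propLocal}
We have $\E[\lambda_\eps[0,1]^2]\leq2$, and for all $k$ and $\delta>0$,
\begin{equation}
\label{eqLeft}
\E\,\lambda_\eps\bigl(I_k\cap[0,d_k-\delta]\bigr)\to0\qquad\text{as }\eps\to0.
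\end{equation}
Moreover, $\lambda_\eps$ converges weakly in $\mathcal H$ to $\bigl((\lambda[0,t])_t,(c\ind{k\leq N})_k\bigr)$, for a random measure $\lambda$ and a constant $c$. If $X$ is upward regular, then $c=0$ and $\lambda=\xi\,d\Lambda$ with $\xi>0$ almost surely. Otherwise $c=1/\E(N+1)>0$ and $\lambda=c\sum_{k=0}^N\delta_{d_k}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the second moment.} A random vector is negatively associated if increasing functions of disjoint sets of its coordinates are nonpositively correlated. By \cite{JDP83}, this holds for multinomial vectors and for Gaussian vectors with nonpositive correlations, and it is preserved by independent sums. It is also preserved by scalar multiples and by limits in law. So the increments of $S$ are negatively associated.

Let $\pi(u)=\p(\inf_{[0,u]}X\geq-\eps)$, so that $q_\eps=\int_0^1\pi(u)\,du$. Letting $m\to\infty$, we get for $r<s<t$
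\[
\p\Bigl(\inf_{[r,s]}X\geq X_r-\eps,\ \inf_{[s,t]}X\geq X_s-\eps\Bigr)\leq\pi(s-r)\,\pi(t-s).
\]
Let $B_t=\Leb\{s\leq t:\inf_{[s,t]}X\geq X_s-\eps\}$. Integration gives $\E B_t^2\leq2q_\eps^2$ for all $t\leq1$. The case $t=1$ is the first assertion.

\emph{Step 2: proof of \eqref{eqLeft}.} Fix rationals $0<a<t<u<1$, and let
\[
C_\eps=\Leb\bigl\{s\in[a,t]:\inf\nolimits_{[s,t]}X\geq X_s-\eps,\ |X_s-J_u|\leq\eps\bigr\}.
\]
Condition on the increments on $[a,t]$ and $[u,1]$. By Proposition \ref{propBasic}(c), applied to $[t,u]$ and $[0,a]$, the conditional law of $X_u-X_t$ has no atoms. So the largest mass $\omega_\eps$ that it gives to an interval of length $2\eps$ tends to $0$. By Step 1,
\[
\E C_\eps\leq\E[B_t\,\omega_\eps]\leq\sqrt2\,q_\eps\|\omega_\eps\|_2=o(q_\eps).
\]
If $a<g_k<t<u<d_k$, then $\lambda_\eps(g_k,t)\leq C_\eps/q_\eps$. There are countably many choices of $a,t,u$, so the variable in \eqref{eqLeft} tends to $0$ in probability when $k\geq1$. For $k=0$ it is eventually zero, since $D$ is bounded away from zero on $[0,\rho-\delta]$. Step 1 gives uniform integrability.

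\emph{Step 3: limit points.} By Step 1, $(\lambda_\eps)$ is bounded in $\mathcal H$. Take a sequence $\eps_i\to0$ along which it converges weakly. Mazur's lemma gives convex combinations $\phi_n$ of the functions $\ind{[0,\eps_i]}/q_{\eps_i}$, $i\geq n$, such that $\mu_n=\phi_n(D_t)\,dt$ converges strongly in $\mathcal H$ to the same limit. After passing to a subsequence, the following hold almost surely:
\begin{itemize}
\item $\mu_n$ converges weakly to a measure $\lambda$, with $\E\lambda[0,1]=1$;
\item $(\mu_n(I_k))_k$ converges to a square summable sequence;
\item $\mu_n(I_k\cap[0,d_k-\delta])\to0$ for all $k$ and $\delta$, by \eqref{eqLeft}.
\end{itemize}
Hence $\lim_n\mu_n(I_k)=\Phi(\hat W^{t,1})$ for every rational $t\in I_k$, where $\Phi$ is defined by \eqref{eqGerm}. By Proposition \ref{propGerm}, this is the same constant $c$ for all $k\leq N$.

If $X$ is not upward regular, then $N<\infty$, so $\lambda=c\sum_{k=0}^N\delta_{d_k}$. Taking expectations gives $c>0$ and $c\,\E(N+1)=1$. The limit point is unique, which settles this case.

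If $X$ is upward regular, then $N=\infty$, and square summability forces $c=0$. The variables $\mu_n(I_k)$, $k\geq1$, are $\mathscr G$-measurable, and $\mu_n(\rho,\tau_x)=\sum_{k\geq1}\mu_n(I_k)\ind{\eta_k\leq x}$. By Proposition \ref{propOrder} and strong convergence in $\mathcal H$,
\[
\E\bigl[(\mu_n(\rho,\tau_x)-x\,\mu_n(\rho,1))^2\bigr]=x(1-x)\,\E\sum_{k\geq1}\mu_n(I_k)^2\to0.
\]
Also $\mu_n(0,\rho)\to0$. With $\xi=\lambda[0,1]$, we obtain $\lambda[0,\tau_x)\leq x\xi\leq\lambda[0,\tau_x]$ for all rational $x$. Since $\tau$ is strictly increasing, $\lambda=\xi\,d\Lambda$.

\emph{Step 4: uniqueness of $\xi$.} Let $\xi'$ and $\phi_n'$ come from another limit point. For $w\in\mathcal W$, put
\[
L_r(w)=\limsup_n\int_0^r\phi_n\bigl(w_s-\inf\nolimits_{[s,\zeta)}w\bigr)\,ds,
\]
and define $L'_r$ in the same way from the $\phi'_n$. If two paths of $\mathcal W$ agree near $0$, so do their future infima. So the indicator of the event that $L_r>L'_r$ for all small rational $r>0$ is a germ functional. Now $L_r(W^{0,1})=\xi\Lambda_{\rho+r}$ and $L'_r(W^{0,1})=\xi'\Lambda_{\rho+r}$, with $\Lambda_{\rho+r}>0$. By Proposition \ref{propGerm}, $\p(\xi>\xi')\in\{0,1\}$. It is not $1$, because $\E\xi=\E\xi'=1$. By symmetry, $\xi=\xi'$ almost surely. The same argument with $L'=0$ shows that $\xi>0$ almost surely.
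\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPositive}]
(1) For some $\delta\in(0,1)$, the event $\{\inf_{[0,\delta]}X\geq0,\ X_\delta>0\}$ has positive probability. Given $\F_\delta$, the rest of the path is the segment from $X_\delta$ to $\alpha$ plus an extremal EI bridge. By Theorem \ref{thmEstimate}, this bridge stays above $-(X_\delta\wedge\alpha)$ with positive probability. Hence $p_0>0$, and all the assertions follow by dominated convergence.

In the other two cases $X$ is downward regular. For $t\in[0,1]$ we have $R_t=X_t-J_t\wedge(\uX+\alpha)$. Let
\[
\kappa=\inf\{t:J_t\geq\uX+\alpha\}\in[\rho,1).
\]
The level $\uX+\alpha$ is the infimum of $X$ near $\rho+1$. By Proposition \ref{propBasic}(d), no flat interval lies at this level. Therefore
\begin{equation}
\label{eqKappa}
R_t=D_t\ \text{ for }t<\kappa,\qquad R_t-D_t=J_t-\uX-\alpha>0\ \text{ for }t>\kappa.
\end{equation}

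(2) We claim that
\begin{equation}
\label{eqStable}
\E\int G_t\,\lambda_\eps(dt)\to\E\int G_t\,\lambda(dt)
\end{equation}
for every bounded measurable process $G$ which is almost surely continuous at $\lambda$-almost every $t$. If $G_t=Zf(t)$ with $f$ smooth, this follows from Proposition \ref{propLocal} by integration by parts. The $L^2$ bound on the total mass extends it to all $G$ with continuous paths. In general, approximate $G$ from above and below by its $n$-Lipschitz envelopes in $t$.

Since $\lambda$ has no atoms, \eqref{eqStable} applies to $\ind{[\kappa,\kappa+\delta]}$. By \eqref{eqKappa}, $R$ is bounded away from zero on $[\kappa+\delta,1]$. Using uniform integrability and then letting $\delta\to0$, we get
\[
\E\Leb\{t\in(\kappa,1]:R_t\leq\eps\}=o(q_\eps).
\]
Thus, for the same class of processes $G$,
\[
\frac1{q_\eps}\,\E\int_0^1G_t\ind{R_t\leq\eps}\,dt\to\E\int_{[0,\kappa]}G_t\,\lambda(dt).
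\]
We have $\kappa>\rho$ because $J_{\rho+}=\uX$, so $\lambda[0,\kappa]=\xi\Lambda_\kappa>0$. The choice $G=1$ gives $p_\eps/q_\eps\to\E\lambda[0,\kappa]>0$. Define
\[
\ell=\lambda|_{[0,\kappa]}\big/\E\lambda[0,\kappa].
\]
The choice $G_t=Zf(t)$ with $Z$ bounded, together with the $L^2$ bound, gives the weak convergence in $L^2$. Finally, take $G_t=F(\theta_tX)$ with $F$ bounded and $J_1$-continuous. This process is continuous outside the countable set of jump times of $X$, and \eqref{eqPalm} gives the convergence to $\mathbb Q$.

(3) By Proposition \ref{propGerm}, at each $d_k<1$ the value $X_{d_k-}$ is the level of $J$ on $I_k$, and it is strictly less than $J_{d_k}$. Conversely, since $N<\infty$, every jump time of $J$ is some $d_k$. Hence $\mathcal Z=\{d_k:d_k\leq\kappa\}$, which is finite and contains $\rho$.

Since $J$ takes finitely many values, \eqref{eqKappa} shows that $\{R\leq\eps\}$ and $\{D\leq\eps\}\cap[0,\kappa)$ agree up to a null set for all small $\eps$, almost surely. Let $G$ be a bounded process with left limits at the points of $\mathcal Z$. By \eqref{eqLeft} and uniform integrability,
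\[
\frac1{q_\eps}\,\E\int_0^1G_t\ind{R_t\leq\eps}\,dt=\E\sum_{k:\,d_k\leq\kappa}G_{d_k-}\,\lambda_\eps(I_k)+o(1)\longrightarrow c\,\E\sum_{t\in\mathcal Z}G_{t-}.
\]
The last step uses weak convergence in $\mathcal H$, which applies because $\E N<\infty$. The choice $G=1$ gives $p_\eps/q_\eps\to c\,\E\#\mathcal Z>0$, and the choice $G_t=Zf(t)$ gives the weak convergence in $L^2$.

Finally, let $F$ be a bounded continuous function of the values at fixed times $s_1,\dots,s_r\in(0,1)$. Each $t\in\mathcal Z$ is one of the $U_i$, so $X$ is almost surely continuous at the times $t+s_j$. Hence $G_t=F(\theta_tX)$ satisfies $G_{t-}=F(\theta_{t-}X)$ on $\mathcal Z$, and \eqref{eqPalm} completes the proof.
\end{proof}

\end{document}
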